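\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsubsection}{1em}{}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uu}{\underline}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Lp}{\Lambda_{prox}}
\newcommand{\Lo}{\Lambda_{orb}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hull}{hull}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{maincorollary}[maintheorem]{Main Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
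\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remarks}{Remarks}

\title{A short proof of the limit set theorem for\\ coaffine representations on the boundary of Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma$ be a torsion-free group dividing a strictly convex domain $\Omega\subset\RP^d$. Bobb and Farre described the limit sets of its coaffine deformations on the boundary of the Anosov locus. For unexceptional cocycles the proximal and orbital limit sets agree, and they form either the whole boundary of the cone over $\Omega$ or the region on one side of a semi-continuous graph. We give a short proof of this theorem that covers all dimensions and all ending laminations at once. The central estimate is a telescoping sum. The proof also determines the height of the graph up to constants and shows that the limit set has positive Lebesgue measure.
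\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The limit set of a projective Anosov representation is an embedded copy of the boundary of the group. This description can fail when the representation degenerates, and beyond Kleinian groups there are few families in which one knows what replaces it. Bobb and Farre \cite{BF26} recently worked out such a family, made of coaffine deformations of a group dividing a strictly convex domain.

Their argument sorts the pieces of a geodesic ray into those that follow an \emph{ending lamination} and those that avoid it. It is carried out once for multicurves and again, with much more machinery, for laminations on surfaces. We give a proof in which no such sorting occurs and the structure of the lamination plays no role. It establishes the following.
\begin{itemize}
\item \emph{The ending lamination exists} (Main Theorem \ref{mt: lamination}).
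\item \emph{The limit sets coincide}, and form a full cone, an epi-graph or a hypo-graph (Main Theorem \ref{mt: limit sets}).
\item \emph{There is no Cannon--Thurston map} (Main Corollary \ref{mc: CT}).
\item \emph{The limit set has positive measure}, and its height is comparable to an explicit integral (Main Theorem \ref{mt: measure}).
\end{itemize}

\subsection{Coaffine representations and their ending laminations}

Let $d\ge2$ and $V=\R^{d+1}$. Let $\rho:\Gamma\to\SL(V)$ be a discrete and faithful representation of a torsion-free group preserving an open convex cone $C$. We assume that $\Omega=\mathbb P(C)$ is properly and strictly convex and that $M=\Omega/\Gamma$ is compact. The logarithms of the moduli of the eigenvalues of $\rho(\gamma)$ are written $\lambda_1^\rho(\gamma)\ge\dots\ge\lambda^\rho_{d+1}(\gamma)$, and likewise for other representations.

Fix a homomorphism $\varphi:\Gamma\to\R$ with
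\begin{equation}\label{eq: norm}
\|\varphi\|_\rho=\sup_{\gamma\ne1}\frac{\varphi(\gamma)}{\lambda_1^\rho(\gamma)}=1,
\end{equation}
and put $L=e^{-\varphi}\rho$. A \emph{coaffine representation} with linear part $L$ acts on $V\times\R$ by
\[\eta(\gamma)(p,h)=\bigl(L(\gamma)p,\;h+Z(\gamma)p\bigr),\]
where $Z:\Gamma\to V^*$ satisfies $Z(\gamma\gamma')=Z(\gamma)L(\gamma')+Z(\gamma')$. It fixes the vector $\e=(0,1)$. Representations of this form are Anosov exactly when $\|\varphi\|_\rho<1$ \cite[\S1.2]{BF26}. Condition \eqref{eq: norm} is what ``on the boundary of Anosov'' means here, as it does in \cite[\S1.3, \S8]{BF26}.

\begin{maintheorem}[Ending lamination]\label{mt: lamination}
Consider sequences of oriented closed geodesics $\gamma_n\subset M$ with $(\lambda_1^\eta-\lambda_2^\eta)(\gamma_n)\to0$. Such sequences exist, and the union of all their Hausdorff limit points is an oriented chain recurrent geodesic lamination $\uu\lambda\subset M$. Its orientation is the limit of those of the $\gamma_n$.
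\end{maintheorem}

This is \cite[Main Theorem 1]{BF26}, and it determines $\uu\lambda$. Let $\lambda\subset\Omega$ be the preimage of $\uu\lambda$, and let $\lambda^+\subset\partial\Omega$ be the set of forward endpoints of its leaves.

\subsection{Main results: the limit set}

The representation $\eta$ preserves $\sC\Omega=\mathbb P(C\times\R)$ and its ideal boundary $\partial^\infty\sC\Omega\cong\partial\Omega\times\R$, from which the point $[\e]$ is excluded. The \textbf{proximal limit set} $\Lp$ is the closure in $\partial^\infty\sC\Omega$ of the set of attracting points $\eta(\gamma)^+$ of the proximal elements $\eta(\gamma)$. The \textbf{orbital limit set} of $\xi\in\sC\Omega$ is $\Lo^\xi=\overline{\eta(\Gamma)\xi}\cap\partial^\infty\sC\Omega$.

Each flow-invariant probability measure $\mu$ on the oriented lamination $\uu\lambda$ has a \emph{drift} $b(\mu)\in\R$, which is linear in the cohomology class of $Z$ (\S\ref{sub: drift}). For a closed leaf $\gamma$, it is a positive multiple of the value of $Z(\gamma)$ on the attracting eigenvector of $\rho(\gamma)$ in $\overline C$. Put
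\[m_-=\min_\mu b(\mu),\qquad m_+=\max_\mu b(\mu).\]

\begin{definition}\label{def: cone}
The \textbf{positive cone} $\sP$ is the open convex cone of classes $[Z]$ with $m_->0$. The representation $\eta$ is \textbf{unexceptional} if $m_-\neq0$ and $m_+\ne0$.
\end{definition}

\begin{maintheorem}[Limit sets]\label{mt: limit sets}
If $\eta$ is unexceptional, then $\Lo^\xi=\Lp$ for every $\xi\in\sC\Omega$. This common set $\Lambda$ is as follows.
\begin{enumerate}
\item If $m_-<0<m_+$, then $\Lambda=\partial^\infty\sC\Omega$.
\item If $[Z]\in\sP$, then $\Lambda$ is the epi-graph of a lower semi-continuous function $\cH:\partial\Omega\to\R\cup\{+\infty\}$ that is bounded below and equals $+\infty$ on $\lambda^+$.
\item If $[Z]\in-\sP$, then $\Lambda$ is the hypo-graph of an upper semi-continuous function $\cH:\partial\Omega\to\R\cup\{-\infty\}$ that is bounded above and equals $-\infty$ on $\lambda^+$.
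\end{enumerate}
\end{maintheorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Bobb and Farre prove this when $\uu\lambda$ is a multicurve or $d=2$ \cite[Main Theorems 2 and 3]{BF26}. Appendix \ref{appendix} checks that in those cases $\sP$ is their positive cone.
\item They call $\eta$ exceptional when $[Z]\in\partial(\sP\cup-\sP)$. If $\sP\neq\emptyset$, superadditivity of $m_-$ gives $\overline\sP=\{m_-\ge0\}$, so this agrees with Definition \ref{def: cone}. They leave open whether $\sP$ can be empty. If it is, their wording would make $Z=0$ unexceptional, and the theorem would fail, since then $\Lp=\partial\Omega\times\{0\}$. So Main Theorem \ref{mt: limit sets} contains their statement for every pair $(\rho,\varphi)$ for which that statement can hold, and corrects it for any other pair.
\end{enumerate}
\end{remarks}

\begin{maincorollary}\label{mc: CT}
If $\eta$ is unexceptional, there is no continuous equivariant map $\partial\Omega\to\Lambda$.
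\end{maincorollary}

Fix $o\in\Omega$. For $x\in\partial\Omega$, let $\sigma(v_x,t)$ be the \emph{slack} accumulated up to time $t$ by the ray from $o$ to $x$ (\S\ref{sub: slack}), and put
\[J(x)=\int_0^\infty e^{-\sigma(v_x,t)}\,dt\in(0,+\infty].\]

\begin{maintheorem}[Height and measure]\label{mt: measure}
The function $J$ is Lebesgue integrable on $\partial\Omega$. If $[Z]\in\sP$, there is $c>0$ such that
\begin{equation}\label{eq: H and J}
c^{-1}J-c\le\cH\le cJ+c.
\end{equation}
For every unexceptional $\eta$, the set $\Lambda$ has positive $d$-dimensional measure and Hausdorff dimension $d$.
\end{maintheorem}

The last assertion is proved for multicurves in \cite[\S14]{BF26}, and is expected there to hold for laminations on surfaces. Inequality \eqref{eq: H and J} identifies the set $\cH^{-1}(+\infty)$, which answers a question of \cite[\S15]{BF26}.

\subsection{Context and relation to other works}

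\subsubsection{The proof of Bobb and Farre.}
We use no result of \cite{BF26} in our proofs, but several ideas come from there. These are slack, the primitive $A$ of the cocycle with its invariant hypersurface, and the picture of a height that grows along $\lambda$ at a rate discounted by slack. So are the use of powers of a proximal element to produce a vertical ray, and the observation that large slack contracts vertical lines. We do without the stable norm on homology, optimal Lipschitz maps, singular value estimates, train tracks, banner systems, partition lemmas and Sinai--Ruelle--Bowen measures.

\subsubsection{Minimizing measures.}
The gauge of \S\ref{sec: slack} is a form of Ma\~n\'e's potential \cite{Man96}. It is close to the extremal antinorms of Guglielmi and Protasov \cite{GP13} and the lower Barabanov functions of Bochi and Morris \cite{BM15}. Lemma \ref{lem: K}(c) is an instance of Mather's graph theorem \cite{Mat91}; see also the stretch laminations of \cite{GK17}. The passage from invariant measures to a uniform finite-time estimate in Proposition \ref{prop: telescoping} is a standard compactness argument, as in \cite{SS00}.

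\subsubsection{Affine actions.}
The drift is modelled on the Margulis invariant of a geodesic current, whose sign governs properness in the work of Goldman, Labourie and Margulis \cite{GLM09}. Convex envelopes of boundary functions are a familiar tool for affine deformations of convex cones \cite{Mes07,NS20,Abl25}. Walkden and Withers \cite{WW17} remark that the invariant graph of an affine skew product is unbounded when it translates along a neutral periodic orbit. The action on vectors modulo a cyclic group of homotheties, used in Proposition \ref{prop: rays}, was studied by Guivarc'h and Urban \cite{GU05}. In our setting connectedness of $\partial\Omega$ replaces their aperiodicity arguments.

\subsection{Outline}
\S\ref{sec: about} explains the argument and \S\ref{sec: prelim} fixes notation. \S\ref{sec: slack} defines slack and proves Main Theorem \ref{mt: lamination}. \S\ref{sec: heights} contains the height estimate, and \S\ref{sec: limit sets} deduces Main Theorem \ref{mt: limit sets}. \S\ref{sec: measure} completes the proof of Main Theorem \ref{mt: measure}, and \S\ref{sec: questions} lists two questions.

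\section{About the proofs}\label{sec: about}

\subsection{Two independent steps}
The height gained along a geodesic is a discounted sum $\sum_i e^{-\sigma_i}B_i$. Here $\sigma_i$ is the slack accumulated before the $i$th step, and $B_i$ is bounded. For a positive cocycle and a suitable fixed step length, every step with $B_i\le1$ adds a definite amount of slack. The total loss from such steps is therefore controlled by $\sum_i(e^{-\sigma_i}-e^{-\sigma_{i+1}})\le1$. This bounds the limit set from below.

The second step does not involve the lamination. If $\Lp$ is unbounded above, then it contains the vertical ray above each of its points. Indeed, powers of a proximal element bring very high points back to finite height, and connectedness of $\partial\Omega$ forces every height above its attracting point to occur.

\subsection{Proof of Main Corollary \ref{mc: CT}}
The image of such a map is compact and invariant, so it projects onto $\partial\Omega$ by minimality. For each proximal $\eta(\gamma)$ it contains a point not lying over $\gamma^-$, and so it contains $\eta(\gamma)^+$ by \eqref{eq: proximal} below. Hence the image is $\Lambda$. But $\Lambda$ contains a vertical ray by Main Theorem \ref{mt: limit sets}, and is not compact. \qed

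\medskip
Allowing the value $[\e]$ adds only the constant map, because the preimage of $[\e]$ is closed and invariant.

\section{Preliminaries}\label{sec: prelim}

\subsection{The cone}
We write $\partial C$ for the boundary of $C$ with the origin removed, and $p\le q$ when $q-p\in\overline C$. By strict convexity, the sum of two non-proportional vectors of $\partial C$ lies in $C$. Also, a linear form supporting $C$ at $z\in\partial C$ is positive on $\overline C$ away from the ray of $z$. \emph{Homogeneous} will mean positively homogeneous of degree one.

Fix a linear form $|\cdot|$ that is positive on $\overline C\setminus\{0\}$, and identify $\overline\Omega$ with the slice $\{p\in\overline C:|p|=1\}$. The \textbf{height} of $(p,h)$ is $h/|p|$. Using a norm in place of $|\cdot|$, as in \cite{BF26}, multiplies heights by a positive continuous function on $\overline\Omega$ and affects none of our statements.

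\subsection{Dividing groups}\label{sub: facts}
We use the following standard facts \cite{Ben04}; see also \cite[\S6]{GW12}.
\begin{itemize}
\item The hypersurface $\partial\Omega$ is $C^1$, the group $\Gamma$ is hyperbolic, and $\partial\Omega$ is its Gromov boundary. In particular $\Gamma$ acts minimally on $\partial\Omega$. If $\gamma_no\to x$ and $\gamma_n^{-1}o\to y\ne x$ for some $o\in\Omega$, then the attracting and repelling fixed points satisfy $\gamma_n^+\to x$ and $\gamma_n^-\to y$.
\item There is $\ell_0>0$ with $(\lambda_1^\rho-\lambda_2^\rho)(\gamma)\ge\ell_0$ for all $\gamma\neq1$. The attracting line of $\rho(\gamma)$ is $\gamma^+$, and its repelling hyperplane is tangent to $\partial\Omega$ at $\gamma^-$.
\end{itemize}

\subsection{Proximal elements}
Let $s(\gamma)=\lambda_1^\rho(\gamma)-\varphi(\gamma)$, the logarithm of the spectral radius of $L(\gamma)$. By \eqref{eq: norm}, $s\ge0$. For $p\in C$ and $r>0$ we have
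\begin{equation}\label{eq: CW}
L(\gamma)p\le rp\quad\Longrightarrow\quad e^{s(\gamma)}\le r,
\end{equation}
because $L(\gamma)$ then has norm at most $r$ for the norm with unit ball $\{z:-p\le z\le p\}$.

The eigenvalues of $\eta(\gamma)$ are those of $L(\gamma)$ together with $1$, so
\begin{equation}\label{eq: gap}
\lambda_1^\eta-\lambda_2^\eta=\min\{s,\ \lambda_1^\rho-\lambda_2^\rho\}.
\end{equation}
Thus $\eta(\gamma)$ is proximal exactly when $s(\gamma)>0$. Such elements exist, since for $\gamma\ne1$
\[\ell(\gamma):=s(\gamma)+s(\gamma^{-1})=(\lambda_1^\rho-\lambda_{d+1}^\rho)(\gamma)\ge\ell_0.\]
When $s(\gamma)>0$ we have, uniformly on bounded sets,
\begin{equation}\label{eq: proximal}
e^{-ns(\gamma)}\eta(\gamma)^n(p,h)\longrightarrow\beta_\gamma(p)\,\xi_\gamma,
\end{equation}
where $\beta_\gamma$ supports $C$ at $\gamma^-$ and $\xi_\gamma\in\partial C\times\R$ represents $\eta(\gamma)^+$. In particular $\Lp\subset\Lo^\xi$ for every $\xi\in\sC\Omega$.

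Let $\hat\Lambda\subset\partial C\times\R$ be the cone over $\Lp$. By minimality, $\Lp$ projects to a dense subset of $\partial\Omega$. Hence the convex hull $\hull\hat\Lambda$ is an $\eta$-invariant convex cone that meets $\{p\}\times\R$ for every $p\in C$.

\section{Slack and the ending lamination}\label{sec: slack}

\subsection{Gauges}
A \textbf{gauge} is a homogeneous, $L(\Gamma)$-invariant function $N:C\to(0,\infty)$ that is monotone for $\le$. Monotonicity and homogeneity imply that $N$ is continuous, and that $N(q)>N(p)$ whenever $q-p\in C$.

\begin{lemma}
A gauge exists.
\end{lemma}
\begin{proof}
Fix $o\in C$ and put
\[N_o(p)=\max\{r:ro\le p\},\qquad N(p)=\sup_{\gamma\in\Gamma}N_o(L(\gamma)p).\]
Only finiteness needs proof. If $ro\le L(\gamma)o$ with $r>0$, then \eqref{eq: CW} gives $1\le e^{s(\gamma^{-1})}\le1/r$. So $N(o)=1$, and every $p\in C$ is at most a multiple of $o$.
\end{proof}

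From now on $N$ is any gauge.

\subsection{The geodesic flow}\label{sub: slack}
Let $\tilde U$ be the set of pairs $v=(u,w)$ of non-proportional vectors of $\partial C$ with $N(u+w)=1$. We regard $v$ as the direction at $[u+w]\in\Omega$ that points to $[w]$. Thus $\tilde U$ is the bundle of directions of $\Omega$, and $U=\tilde U/L(\Gamma)$ is compact. Put
\[q_t=w+e^{-t}u,\qquad\sigma(v,t)=-\log N(q_t),\qquad g_tv=e^{\sigma(v,t)}\,(e^{-t}u,\,w).\]
Up to a constant change of speed, $g_t$ is the geodesic flow of the Hilbert metric. The \textbf{slack} $\sigma$ descends to a continuous function on $U\times\R$. It is non-decreasing in $t$ because $N$ is monotone, and
\[\sigma(v,0)=0,\qquad\sigma(v,t+t')=\sigma(v,t)+\sigma(g_tv,t').\]
If $[u]=\gamma^-$ and $[w]=\gamma^+$, then $u$ and $w$ are eigenvectors of $L(\gamma)$, and one reads off
\begin{equation}\label{eq: periods}
L(\gamma)v=g_{\ell(\gamma)}v,\qquad\sigma(v,\ell(\gamma))=s(\gamma).
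\end{equation}
Let $O_\gamma\subset U$ be the corresponding closed orbit.

\subsection{The lamination}
Define a compact flow-invariant set by
\[K=\bigcap_{\epsilon>0}\ \overline{\bigcup\,\{O_\gamma:\gamma\ne1,\ s(\gamma)<\epsilon\}}\subset U.\]

\begin{lemma}\label{lem: K}\leavevmode
\begin{enumerate}
\item[(a)] The slack vanishes on $K\times\R$.
\item[(b)] There is a flow-invariant probability measure $\mu$ on $U$ with $\int\sigma(\cdot,1)\,d\mu=0$, and every such measure is carried by $K$.
\item[(c)] The projection $K\to M$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $O_\gamma$ we have $0\le\sigma(\cdot,t)\le\lceil t/\ell_0\rceil\,s(\gamma)$ for $t\ge0$, by \eqref{eq: periods}. Pass to the limit. Negative times follow from the invariance of $K$.

(b) By \eqref{eq: norm} there are $\gamma_n$ with $s(\gamma_n)/\ell(\gamma_n)\le s(\gamma_n)/\lambda_1^\rho(\gamma_n)\to0$. The first ratio is the mean of $\sigma(\cdot,1)$ on $O_{\gamma_n}$. So any weak limit of the invariant probability measures on these orbits will do.

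Now let $\mu$ be any such measure. Then $\sigma$ vanishes along every orbit in its support, and $\mu$-almost every point of the support is recurrent. Lift such a point to $v=(u,w)$, and choose $t_n\to\infty$ and $\gamma_n\in\Gamma$ with $L(\gamma_n)^{-1}g_{t_n}v\to v$. Then $\gamma_n[q_0]\to[w]$ and $\gamma_n^{-1}[q_0]\to[u]$, so the axes of the $\gamma_n$ converge to the line of $v$. Since the slack vanishes, $L(\gamma_n)^{-1}q_{t_n}\to q_0$. Hence there are $\epsilon_n\to0^+$ with
\[L(\gamma_n)q_0\le(1+\epsilon_n)\,q_{t_n}\le(1+\epsilon_n)\,q_0.\]
By \eqref{eq: CW}, $s(\gamma_n)\to0$. So $v$ projects to a point of $K$.

(c) Suppose that $(u,w)$ and $(u',w')$ lie over $K$ and that $u+w=u'+w'=p$. By (a), we have $N(p-u/2)=1=N(p+u'/2)$. So the difference $(u+u')/2$ is not in $C$. Therefore $[u]=[u']$, and the two directions agree.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt: lamination}]
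By \eqref{eq: gap} and \S\ref{sub: facts}, the eigenvalue gaps of a sequence $\gamma_n\neq1$ tend to zero exactly when $s(\gamma_n)\to0$. So $K$ is the union of the Hausdorff limit points of the corresponding sequences $O_{\gamma_n}$. By Lemma \ref{lem: K}, $K$ is non-empty and projects homeomorphically onto an oriented geodesic lamination $\uu\lambda$. Each point of $K$ is approached by closed orbits $O_\gamma$ with $s(\gamma)\to0$. By compactness, these orbits eventually lie in any given neighborhood of $K$. This is chain recurrence.
\end{proof}

\section{Heights of invariant graphs}\label{sec: heights}

\subsection{Drift}\label{sub: drift}
Choose a continuous map $A:\Omega\to V^*$ with
\begin{equation}\label{eq: A}
A(\gamma p)\circ L(\gamma)=A(p)+Z(\gamma).
\end{equation}
For instance, take $A(p)=\sum_\gamma\psi(\gamma^{-1}p)\,Z(\gamma)L(\gamma)^{-1}$, where $\psi$ has compact support and its translates form a partition of unity. Extend $A$ to $C$ so that it is constant on rays. For $v=(u,w)$, put
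\[B(v,t)=\bigl(A(q_t)-A(q_0)\bigr)(w).\]
By \eqref{eq: A}, $B$ descends to a continuous function on $U\times\R$. The second entry of $g_tv$ is $e^{\sigma(v,t)}w$, so
\begin{equation}\label{eq: cocycle}
B(v,t+t')=B(v,t)+e^{-\sigma(v,t)}B(g_tv,t').
\end{equation}
The \textbf{drift} of an invariant probability measure $\mu$ on $K$ is
\[b(\mu)=\int B(\cdot,1)\,d\mu.\]
These measures form a non-empty compact convex set, so the extrema $m_\pm$ are attained, and are attained at ergodic measures. For a closed leaf $O_\gamma\subset K$ we have $L(\gamma)w=w$, and \eqref{eq: A} gives $b(\mu)=Z(\gamma)(w)/\ell(\gamma)$.

Another choice $A'$ changes $B(\cdot,t)$ on $K$ by $G\circ g_t-G$, where $G(v)=(A'-A)(q_0)(w)$ is a continuous function on $U$. For a coboundary $Z$ one may take $A$ constant. So $b(\mu)$ is a linear function of $[Z]$. The ratio of two gauges descends to $M$ and is constant along the leaves of $\uu\lambda$, by Lemma \ref{lem: K}(a). A change of gauge therefore multiplies the drift of each ergodic measure by a positive number, and does not change the signs of $m_\pm$.

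\subsection{The telescoping estimate}
Write $J(v,T)=\int_0^Te^{-\sigma(v,t)}\,dt$.

\begin{proposition}\label{prop: telescoping}
Suppose $m_->0$. There is $c>0$ such that, for all $v\in U$ and $T\ge0$,
\[c^{-1}J(v,T)-c\le B(v,T)\le cJ(v,T)+c.\]
\end{proposition}

\begin{proof}
We claim that there is an integer $n\ge1$ such that $B(v,n)>1$ whenever $\sigma(v,n)=0$. If not, choose for each $n$ a point $v_n$ with $\sigma(v_n,n)=0$ and $B(v_n,n)\le1$. For $0\le t\le n-1$ we have
\[\sigma(g_tv_n,1)=0,\qquad B(g_tv_n,1)=B(v_n,t+1)-B(v_n,t).\]
So the mean of $B(\cdot,1)$ over the segment $g_{[0,n]}v_n$ is $B(v_n,n)/n+O(1/n)$. A weak limit $\mu$ of the uniform probability measures on these segments is invariant and satisfies $\int\sigma(\cdot,1)\,d\mu=0$ and $\int B(\cdot,1)\,d\mu\le0$. By Lemma \ref{lem: K}(b), this contradicts $m_->0$.

Fix such an $n$. On the compact set $\{B(\cdot,n)\le1\}$ the function $\sigma(\cdot,n)$ is bounded away from zero. So there is $k>0$ such that, on all of $U$,
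\begin{equation}\label{eq: one step}
1-k\bigl(1-e^{-\sigma(\cdot,n)}\bigr)\le B(\cdot,n)\le k.
\end{equation}
Put $j=\lfloor T/n\rfloor$ and $a_i=e^{-\sigma(v,in)}$. By \eqref{eq: cocycle} and the monotonicity of slack,
\[B(v,T)=\sum_{i<j}a_i\,B(g_{in}v,n)+O(1),\qquad\sum_{i<j}a_i=\frac{J(v,T)}{n}+O(1).\]
By \eqref{eq: one step}, the $i$th term of the first sum lies between $a_i-k(a_i-a_{i+1})$ and $ka_i$. The differences $a_i-a_{i+1}$ sum to at most $1$, and the proposition follows.
\end{proof}

\subsection{Invariant graphs}
Call $f:C\to\R$ an \textbf{invariant graph} if it is continuous and homogeneous and $f(L(\gamma)p)=f(p)+Z(\gamma)p$ for all $\gamma$ and $p$. The functions $p\mapsto A(p)(p)+rN(p)$ with $r\in\R$ are examples. So every point of $C\times\R$ lies on an invariant graph, and so does its whole orbit. The next lemma holds for any cocycle.

\begin{lemma}\label{lem: graph}
Let $f$ be an invariant graph. Then $f(q_T)=B(v,T)+O(1)$, uniformly for $T\ge0$ and for $v$ in a compact subset of $\tilde U$.
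\end{lemma}

\begin{proof}
The function $\bigl(f(p)-A(p)(p)\bigr)/N(p)$ descends to $M$ and is therefore bounded. Since $N(q_T)\le1$,
\[f(q_T)=A(q_T)(q_T)+O(1)=B(v,T)+A(q_0)(w)+e^{-T}A(q_T)(u)+O(1).\]
It remains to show that $A(q_T)(u)=O(e^T)$. The quantity $(A(q_r)-A(q_0))(u)$ descends to a continuous function of $(v,r)\in U\times[0,1]$, so it is bounded. Evaluate it at $g_tv$, whose first entry is $e^{\sigma(v,t)-t}u$. This gives $(A(q_{t+r})-A(q_t))(u)=O(e^t)$ for $t\ge0$ and $r\in[0,1]$. Now sum a geometric series.
\end{proof}

For $v$ in a compact set, the numbers $|q_T|$ stay between two positive constants, because $w\le q_T\le q_0$. Combining the last two results gives the following.

\begin{theorem}[Bounded height]\label{thm: height}
Suppose $m_->0$, and fix $o\in\Omega$ and an invariant graph $f$. There is $c>0$ such that, for every direction $v$ at $o$ and every $T\ge0$,
\[c^{-1}J(v,T)-c\le\frac{f(q_T)}{|q_T|}\le cJ(v,T)+c.\]
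In particular $f$ is bounded below on $\Omega$.
\end{theorem}

\section{The limit sets coincide}\label{sec: limit sets}

\subsection{Vertical rays}

\begin{lemma}\label{lem: unbounded}
If $m_+>0$, then the heights of the points of $\Lp$ are unbounded above.
\end{lemma}

\begin{proof}
Suppose they are at most $c$, with $c>0$. Then $f(p)=\sup\{h:(p,h)\in\hull\hat\Lambda\}$ is finite and concave on $C$, hence continuous. It is an invariant graph, and $f\le c|\cdot|$. By Lemma \ref{lem: graph}, $B(v,T)$ is bounded above in $T\geq 0$ for each $v$. But Birkhoff's theorem, applied to a measure of positive drift, gives $v\in K$ with $B(v,n)=\sum_{i<n}B(g_iv,1)\to+\infty$.
\end{proof}

\begin{proposition}\label{prop: rays}
If the heights in $\Lp$ are unbounded above, then $\Lp$ contains the vertical ray above each of its points.
\end{proposition}

\begin{proof}
Attracting points are dense in the closed set $\Lp$. So it suffices to fix $\gamma$ with $\kappa=e^{s(\gamma)}>1$ and to show that $\xi_\gamma+r\e\in\hat\Lambda$ for all $r>0$. Let $D$ be the set of $z\in\partial C$ for which there are $z_j\to z$ and integers $n_j\to\infty$ with $(z_j,\kappa^{n_j})\in\hat\Lambda$. For such $z$, \eqref{eq: proximal} gives
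\[\kappa^{-n_j}\eta(\gamma)^{n_j}(z_j,\kappa^{n_j})\longrightarrow\beta_\gamma(z)\,\xi_\gamma+\e.\]
It is therefore enough to prove that $\beta_\gamma(D)\supset(0,\infty)$.

The set $D$ is closed in $\partial C$ and invariant under $\kappa^\Z$. It is non-empty: take points $(x_j,h_j)\in\Lp$ with $h_j\to\infty$, and rescale them by factors in $[1,\kappa]$. It is also $L(\Gamma)$-invariant. Indeed, for fixed $\gamma'\in\Gamma$ we have $\eta(\gamma')(z_j,\kappa^{n_j})=(L(\gamma')z_j,\kappa^{n_j}+O(1))$, and the error is removed by rescaling by factors that tend to $1$.

Since $\partial C/\kappa^\Z$ is compact, $D$ contains a minimal non-empty closed set $D_0$ invariant under $L(\Gamma)$ and $\kappa^\Z$. It projects onto $\partial\Omega$, by minimality of the action there. Consider the closed subgroup $S=\{r>0:rD_0=D_0\}$, which contains $\kappa$. Each $rD_0$ is also minimal, so it either equals $D_0$ or is disjoint from it. Hence $D_0$ meets each ray of $\partial C$ in a single $S$-orbit. The map $D_0/S\to\partial\Omega$ is thus a continuous bijection from a compact space, and so a homeomorphism.

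It follows that every path in $\partial\Omega$ lifts to $D_0$. For either $S=\R_{>0}$ and $D_0=\partial C$, or $S$ is discrete and $D_0\to D_0/S$ is a covering. As $d\ge2$, there is a path in $\partial\Omega$ from some other point to $\gamma^-$. Along a lift of it, $\beta_\gamma$ passes from a positive value to zero. So $\beta_\gamma(D_0)$ contains an interval $(0,\epsilon)$, and by $\kappa^\Z$-invariance it contains $(0,\infty)$.
\end{proof}

\subsection{Proof of Main Theorem \ref{mt: limit sets}}

The reflection $(p,h)\mapsto(p,-h)$ replaces $Z$ by $-Z$ and $m_\pm$ by $-m_\mp$. So alternative 3 follows from alternative 2, and the two results above have mirror images.

Suppose $m_-<0<m_+$. Lemma \ref{lem: unbounded}, Proposition \ref{prop: rays} and their mirror images show that $\Lp$ is a union of whole vertical lines. It is closed and has dense projection, so it equals $\partial^\infty\sC\Omega$. The same is then true of $\Lo^\xi\supset\Lp$.

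Now suppose $m_->0$. Fix $o\in\Omega$ and a point $\xi$ over $o$, represented by $(\hat o,h_0)$ with $N(\hat o)=1$. Let $v_x$ be the direction at $o$ pointing to $x\in\partial\Omega$, so that $J(x)=J(v_x,\infty)$. We prove \eqref{eq: H and J} along the way.

\medskip
\noindent\textbf{1) The epi-graph.} The orbit of $\xi$ lies on an invariant graph. By Theorem \ref{thm: height}, heights in $\Lo^\xi$, and hence in $\Lp$, are bounded below. Since $m_+\ge m_->0$, Lemma \ref{lem: unbounded} and Proposition \ref{prop: rays} show that $\Lp$ is the epi-graph of
\[\cH(x)=\inf\{h:(x,h)\in\Lp\}\in\R\cup\{+\infty\}.\]
This function is bounded below, and it is lower semi-continuous because $\Lp$ is closed.

\medskip
\noindent\textbf{2) The convex envelope.} The function $F(p)=\inf\{h:(p,h)\in\hull\hat\Lambda\}$ is finite and convex on $C$, so it is an invariant graph. We claim that, for $x\in\partial\Omega$,
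\begin{equation}\label{eq: envelope}
\liminf_{p\in\Omega,\ p\to x}F(p)\ge\cH(x).
\end{equation}
Let $h<\cH(x)$, and let $\beta$ support $C$ at $x$. Near $x$ we have $\cH>h$. Elsewhere on $\partial\Omega$, $\cH$ is bounded below and $\beta$ is bounded away from zero. So for large $k$ the linear form $h|\cdot|-k\beta$ is at most $\cH$ on $\partial\Omega$, and therefore at most $F$ on $\Omega$. Its value at $x$ is $h$, which proves \eqref{eq: envelope}. Applying Theorem \ref{thm: height} to $F$ along the ray to $x$ now gives $\cH(x)\le cJ(x)+c$.

\medskip
\noindent\textbf{3) Orbits.} Let $(x,h)\in\Lo^\xi$ be the limit of the points $\eta(\gamma_n)\xi$. Let $v_n$ be the direction at $o$ pointing to $\gamma_no$, and let $T_n$ be the time taken to get there. Then $v_n\to v_x$ and $T_n\to\infty$. Theorem \ref{thm: height}, applied to an invariant graph through $\xi$, gives
\begin{equation}\label{eq: bounded J}
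\limsup_n\bigl(c^{-1}J(v_n,T_n)-c\bigr)\le h.
\end{equation}
Since $J(v_n,T_n)\ge T_ne^{-\sigma(v_n,T_n)}$, it follows that $\sigma(v_n,T_n)\to\infty$. The vector $L(\gamma_n)\hat o$ equals $e^{\sigma(v_n,T_n)}q_{T_n}$, with $q_{T_n}$ formed from $v_n$. Hence $|L(\gamma_n)\hat o|\to\infty$. The height of $\eta(\gamma_n)\xi$ is
\[F(\gamma_no)+\frac{h_0-F(\hat o)}{|L(\gamma_n)\hat o|},\]
so $h\ge\cH(x)$ by \eqref{eq: envelope}. This shows that $\Lo^\xi\subset\Lp$, and the two sets are equal.

\medskip
\noindent\textbf{4) Infinite heights.} If $\cH(x)$ is finite, then $(x,\cH(x))\in\Lo^\xi$. So \eqref{eq: bounded J} and Fatou's lemma give $c^{-1}J(x)-c\le\cH(x)$. This inequality is trivial when $\cH(x)=+\infty$, and \eqref{eq: H and J} is proved. Finally, if $x\in\lambda^+$, choose $o$ on a leaf ending at $x$. Then $\sigma(v_x,\cdot)=0$, so $J(x)=+\infty$ and $\cH(x)=+\infty$. \qed

\begin{remark}
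In alternative 2, the closed convex hull of $\Lambda$ in $\sC\Omega$ is the epi-graph of $F$. It is properly convex because $F$ is bounded below. Its boundary in $\sC\Omega$ is the graph of $F$, an equivariant copy of $\Omega$. This graph contains an orbit, so it accumulates on all of $\Lambda$ and hence on $[\e]$. That recovers \cite[Main Theorem 5]{BF26}, apart from the description of the bending measure for $d=2$, which rests on \cite{BF24} and which we do not revisit.
\end{remark}

\section{Measure of the limit set}\label{sec: measure}

\begin{proposition}\label{prop: integrable}
The function $J$ is Lebesgue integrable on $\partial\Omega$.
\end{proposition}

\begin{proof}
Scale $N$ so that $N(o)=|o|=1$; this does not change $\sigma$. Use $(x,t)\mapsto[q_t]$, with $q_t$ formed from $v_x=(u,w)$, as polar coordinates on $\Omega$. We must show that the measure $d\omega=e^{-\sigma(v_x,t)}\,dx\,dt$ on $\Omega$ is finite.

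For $p\in\Omega$ and $y\in\overline\Omega\setminus\{p\}$, put $\theta(p,y)=1-e^{-\sigma(v,1)}$, where $v$ is the direction at $p$ pointing away from $y$. This function is continuous, non-negative and $\Gamma$-invariant. Moreover,
\begin{equation}\label{eq: theta}
\int_\Omega\theta(p,o)\,d\omega(p)=\int_{\partial\Omega}\int_0^\infty\bigl(e^{-\sigma(v_x,t)}-e^{-\sigma(v_x,t+1)}\bigr)\,dt\,dx\le\int_{\partial\Omega}dx<\infty.
\end{equation}
We show that the factor $\theta$ can be dropped.

\medskip
\noindent\textbf{1) $\theta$ is positive on average.} The set of $y\in\partial\Omega$ with $\theta(\cdot,y)\equiv0$ is closed and invariant. It is not all of $\partial\Omega$, since $s\not\equiv0$, so it is empty. By compactness of $\partial\Omega$, there are a closed Hilbert ball $W$ with $\Gamma W=\Omega$ and a number $\epsilon>0$ such that $\int_W\theta(p,y)\,dp\ge\epsilon$ for all $y\in\overline\Omega$ near $\partial\Omega$. Here $dp$ is Lebesgue measure on the slice $\Omega$.

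\medskip
\noindent\textbf{2) $\omega$ has bounded distortion.} Write $p=q_t/|q_t|=(1-r)x+ro$. Then
\[r=N_o(p)=e^{-t}/|q_t|,\qquad -dr/r=(|w|/|q_t|)\,dt,\qquad N(p)=e^{-\sigma(v_x,t)}/|q_t|.\]
Both $|w|$ and $|q_t|$ lie between positive constants. So, outside a neighborhood of $o$, the density $d\omega/dp$ is comparable to $N(p)/N_o(p)$. The Jacobian of $\gamma$ on the slice is $|\rho(\gamma)p|^{-d-1}$. Hence, for all but finitely many $\gamma$, the pullback of $\omega$ by $\gamma$ has density on $W$ uniformly comparable to
\[\frac{N(\rho(\gamma)p)}{N_o(\rho(\gamma)p)\,|\rho(\gamma)p|^{d+1}}.\]
Choose $R$ with $p\le Rp'$ for all $p,p'\in W$. The functions $N$, $N_o$ and $|\cdot|$ are monotone and homogeneous, so this expression varies over $W$ by a factor of at most $R^{d+3}$.

\medskip
\noindent\textbf{3) Summation.} The two steps give $c>0$ such that, for all but finitely many $\gamma$,
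\[\int_{\gamma W}\theta(p,o)\,d\omega\ge c\,\omega(\gamma W)\int_W\theta(p,\gamma^{-1}o)\,dp\ge c\,\epsilon\,\omega(\gamma W).\]
The sets $\gamma W$ cover $\Omega$ with bounded multiplicity, and each has finite $\omega$-measure. Summing over $\gamma$ and using \eqref{eq: theta} gives $\omega(\Omega)<\infty$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mt: measure}]
Only the last assertion remains, and it is clear in alternative 1. In alternatives 2 and 3, $\cH$ is finite almost everywhere, by \eqref{eq: H and J} and Proposition \ref{prop: integrable}. By Fubini's theorem, $\Lambda$ has positive measure in the $d$-dimensional $C^1$ manifold $\partial^\infty\sC\Omega$. So its Hausdorff dimension is $d$.
\end{proof}

\section{Questions}\label{sec: questions}

Lemma \ref{lem: unbounded} and Proposition \ref{prop: rays} apply to exceptional representations as well, but Proposition \ref{prop: telescoping} does not.

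\begin{question}
Suppose $m_-=0$ and $\uu\lambda$ has an infinite leaf. When is $\Lp$ bounded below?
\end{question}

\begin{question}
By \eqref{eq: H and J}, the set $\cH^{-1}(+\infty)$ is the same for all classes in $\sP$. What is its Hausdorff dimension?
\end{question}

\appendix
\section{Comparison with the positive cone of Bobb and Farre}\label{appendix}

This appendix only translates definitions. Nothing above depends on it.

Bobb and Farre work with a continuous $L$-equivariant section $\Psi:\Omega\to C$ \cite[\S9.1]{BF26}. By the definitions in \cite[\S5, \S7]{BF26}, their slack of a directed segment $[p,p']$ is $\log\bigl(\beta(\Psi(p'))/\beta(\Psi(p))\bigr)$, where $\beta$ supports $C$ at the backward endpoint of the line. Let $N$ be the homogeneous function with $N\circ\Psi=1$. Then their slack is our $\sigma$. Its non-negativity says that $N$ is non-decreasing in every direction of $\partial C$, so $N$ is a gauge. Their primitive $A(o,\cdot)$ satisfies \eqref{eq: A}. We use these choices, as \S\ref{sub: drift} permits.

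They require one condition for each minimal component of $\uu\lambda$. When $\uu\lambda$ is a multicurve or $d=2$, every ergodic measure on $K$ is carried by a minimal component. So it suffices to show that the condition for a component says that all invariant probability measures on it have positive drift.

For a closed leaf $\gamma$, their condition is that $Z(\gamma)$ be positive on the ray $\gamma^+\subset\partial C$ \cite[\S10.1]{BF26}. This is positivity of the drift, by \S\ref{sub: drift}.

For a component with an infinite leaf, they take a transversal $X$, lifted to $\tilde U$, with first return time $\mathcal T$ \cite[\S11]{BF26}. For $x=(u,w)$ and $y=(u',w')$ in $X$, let $\Sigma$ be the total slack of the line from $[u]$ to $[w']$. Let $\Pi(x,y)$ be $e^\Sigma$ times the projection onto $\R w'$ along the hyperplane tangent to $C$ at $u$. Their condition is that the linear form
\[L_\nu(x)=\int_X\bigl(A(g_{\mathcal T(y)}y)-A(y)\bigr)\circ\Pi(x,y)\,d\nu(y)\]
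be positive on $C$, for every $x\in X$ and every probability measure $\nu$ invariant under first return. Here $A$ is evaluated at base points.

To compute $\Sigma$, let $z\in\partial C$, and suppose that the form supporting $C$ at $z$ takes the same positive value on vectors $a$ and $a'$. Since $\partial\Omega$ is $C^1$, for each $\epsilon>0$ and all small $r>0$ the vectors $z+ra$ and $z+ra'$ lie in $C$, and each is at most $1+\epsilon$ times the other. So $N(z+ra)\sim N(z+ra')$ as $r\to0$.

Let $\beta$ support $C$ at $u$, with $\beta(w)=1$. Slack vanishes along the leaves through $x$ and $y$. So, for a suitable $k>0$,
\[N(w'+ru)\sim N(w'+rku')=1,\qquad N(w'+r^{-1}u)\sim r^{-1}N\bigl(u+r\beta(w')w\bigr)=\beta(w').\]
The ratio of the second quantity to the first tends to $e^\Sigma$. Hence $e^\Sigma=\beta(w')$ and $\Pi(x,y)=\beta(\cdot)\,w'$. Therefore
\[L_\nu(x)=\Bigl(\int_XB(y,\mathcal T(y))\,d\nu(y)\Bigr)\beta=b(\mu)\Bigl(\int_X\mathcal T\,d\nu\Bigr)\beta,\]
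where $\mu$ is the normalized suspension of $\nu$. The second equality follows from Birkhoff's theorem when $\nu$ is ergodic, and from ergodic decomposition in general. Every invariant probability measure on the component is such a suspension, and $\beta>0$ on $C$. So the two positive cones agree.

\end{document}
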